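# Communication for Omniscience with a Nearly Optimal Number of Entropy Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that computes the minimum sum-rate, the fundamental partition and an optimal rate vector for communication for omniscience among $n$ users. For integer-valued entropies of polynomial size it is exact and uses $\tilde O(n^2)$ entropy queries and $\tilde O(n^3)$ arithmetic operations. The best previous bounds were $\tilde O(n^3)$ and $\tilde O(n^4)$. We also show that $\Omega(n^2)$ queries are necessary, so the query complexity is determined up to logarithmic factors. The main step reduces the Dilworth truncation of an arbitrary intersecting submodular function to submodular minimizations whose squared sizes sum to nearly $n^2$.

## 1. Introduction

A set $V$ of $n\ge2$ users observes a discrete memoryless multiple source. An oracle returns the joint entropy $H(S)$ of any set $S$ of users. Write $r(S)=\sum_{j\in S}r_j$ for a vector $r$, and $f[\mathcal F]=\sum_{S\in\mathcal F}f(S)$ for a set function $f$ and a family $\mathcal F$.

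A rate vector $r$ achieves omniscience [1] if
$$r(X)\ge H(V)-H(V\setminus X)\qquad\text{for all }X\subsetneq V. \tag{1}$$
The minimum of $r(V)$ subject to (1) is [2, 3]
$$R_{\rm CO}=\max_{\mathcal P}\ \sum_{C\in\mathcal P}\frac{H(V)-H(C)}{|\mathcal P|-1}, \tag{2}$$
where $\mathcal P$ ranges over partitions of $V$ with at least two parts. The finest maximizer $\mathcal P^*$ is the *fundamental partition*, and $H(V)-R_{\rm CO}$ is the secret-key capacity. If $H$ and the rates are integral, the minimum is $\lceil R_{\rm CO}\rceil$. The finest minimizers of $H[\mathcal P]-\lambda|\mathcal P|$, as $\lambda$ varies, form the *principal sequence of partitions*.

### Previous results

The known general algorithms use submodular function minimization (SFM) on up to $n$ elements.

| Algorithm | Cost |
|---|---|
| Ding, Chan, Zhou, Kennedy and Sadeghi [3], main algorithm (MDA) | $O(n^2)$ SFMs |
| Courtade and Wesel [4]; Milosavljevic et al. [5], integral rates | $O(n\log H(V))$ SFMs |
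| Ding, Sadeghi and Rakotoarivelo [6], whole principal sequence | $n$ parametric SFMs |

One SFM takes $\tilde O(n^2)$ queries and $\tilde O(n^3)$ operations. This is due to Lee, Sidford and Wong [7] for polynomially bounded integer values, and to Ene and Nguyen [8] in general. To my knowledge, the best resulting bounds for omniscience are $\tilde O(n^3)$ queries and $\tilde O(n^4)$ operations, even for polynomially bounded integer entropies.

For the cut function of an explicitly given graph, Chandrasekaran and Sagar [9], building on [10], compute the principal sequence in almost-linear time. Their method uses flows on the edges of the graph and does not address general entropy oracles.

### New results

Let $M\ge1$ be an integer and $\ell=\log_2(2nM)$. The notation $\tilde O$ hides powers of $\log(n\ell)$. "With high probability" means with probability at least $1-n^{-b}$, for any prescribed constant $b$.

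**Theorem 1.** Let $H:2^V\to\mathbb Z$ be submodular, with $H(\emptyset)=0$ and $|H|\le M$. A randomized algorithm computes the following exactly, with high probability, using $\tilde O(n^2\ell^3)$ queries and $\tilde O(n^3\ell^3)$ arithmetic operations:

1. $R_{\rm CO}$, $\mathcal P^*$, and the whole principal sequence with its breakpoints;
2. an optimal rate vector $r$ such that $(|\mathcal P^*|-1)r$ is integral;
3. an optimal integral rate vector.

Each of the two vectors can be chosen to minimize a given linear cost among the optimal vectors of its kind.

**Theorem 2.** Let $n\ge3$. Any randomized algorithm that finds $R_{\rm CO}$ with probability at least $2/3$ needs at least $\frac13\binom n2$ queries, even for finite linear sources with $H(V)=2$. The same holds for $\lceil R_{\rm CO}\rceil$ with $H(V)=2n^2$.

Thus the randomized query complexity of omniscience for finite linear sources of polynomial dimension is $\tilde\Theta(n^2)$.

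**Corollary 3.** With high probability:

(a) For any source with real entropies and any $\eta>0$, a vector satisfying (1) with $r(V)\le R_{\rm CO}+\eta$ can be found with $\tilde O\big(n^2\log^3(n+H(V)/\eta)\big)$ queries.

(b) Any integer-valued submodular function bounded in absolute value by $M$ can be minimized over nonempty sets with $\tilde O(n^2\ell^3)$ queries.

Part (b) improves on the usual method of $n$ SFMs. For nontrivial minimizers, a quadratic lower bound appears in [11], and a nearly quadratic upper bound was known for symmetric functions [12].

The algorithm is Monte Carlo and weakly polynomial, whereas those of [3, 6] are deterministic and strongly polynomial. The hidden powers of the logarithm are large and have not been optimized.

### Method and credits

Earlier algorithms raise one rate at a time. We raise many at once, after covering the sets that would obstruct the increase (Sections 3 and 4). The cover is grown from random seeds under a penalty on set size, which is halved repeatedly. At each penalty we build a cheap hierarchy on the seeds. That hierarchy confines the minimizations at the next penalty to small ground sets.

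Several ingredients are known:

- Monotonicity of minimizers is due to Topkis [14].
- Halving a batch of rewarded elements inside a shrinking minimizer follows Quanrud's shrink-wrapping [13].
- Lemma 7 uses a sampling argument in the style of Karger, Klein and Tarjan [15].
- Section 3.4 uses region growing [16].
- Lemma 9 uses the classical restriction and fusion of partitions [17], as in [3, 9].

## 2. Preliminaries

A function $f$ on the nonempty subsets of a set $U$ is *intersecting submodular* if
$$f(A)+f(B)\ge f(A\cap B)+f(A\cup B)\qquad\text{whenever }A\cap B\ne\emptyset .$$
If also $f\ge0$, then
$$f(A\cup B)\le f(A)+f(B)\qquad\text{whenever }A\cap B\neq\emptyset. \tag{3}$$

Put $f^\uparrow(X)=\min_{S\supseteq X}f(S)$. This function is nondecreasing. It is also intersecting submodular, as one sees by applying the defining inequality to two minimizers.

For $\emptyset\ne X\subseteq Z$, the function $f$ is submodular on the interval $[X,Z]=\{S:X\subseteq S\subseteq Z\}$. It therefore has a least minimizer there.

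**Lemma 4 (monotonicity).** Let $\emptyset\ne X\subseteq X'$ and let $u\ge u'$ be vectors. Let $A$ be the least minimizer of $f+u$ on $[X,U]$, and let $A'$ minimize $f+u'$ on $[X',U]$. Then $A\subseteq A'$.

*Proof.* Submodularity and $u\ge u'$ give
$$(f+u)(A\cap A')-(f+u)(A)\le (f+u')(A')-(f+u')(A\cup A')\le0 .$$
So $A\cap A'$ also minimizes $f+u$ on $[X,U]$. ∎

**Work.** A *call* finds the least minimizer, and the minimum, of the input function plus a known vector on an interval $[X,Z]$. We charge it *work* $(1+|Z\setminus X|)^2$. An evaluation is a call with $X=Z$.

Ene and Nguyen [8, Theorem 1] minimize a submodular function on $k$ elements, with high probability, using $O(k^2\log k)$ queries and $k^3\log^{O(1)}k$ further operations in exact real arithmetic. Our values are rationals with known denominators. Adding a sufficiently small positive multiple of $|S|$ therefore selects the least minimizer. Repeating each call $O(\log(n\ell))$ times and keeping the best answer makes all calls correct with high probability.

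Hence total work $T$ costs $\tilde O(T)$ queries and $\tilde O(nT)$ operations. The set operations between calls fit within $n$ times our work bounds. **It suffices to bound work.**

**Probability.** Fix $L=\lceil c\log_2(4n\ell)\rceil$, where $c\ge10$ is a large constant. All subproblems use this same $L$. Each bad event below has probability at most $e^{-L/2}$, conditional on the past. There are $\mathrm{poly}(n,\ell,L)$ such events, so with high probability none occurs. The algorithm aborts if it exceeds its work bound.

## 3. Covering cohesive sets

In this section:

- $g\ge0$ is intersecting submodular on $U$;
- $w$ assigns positive integer weights to $U$, with $W=w(U)\le 2n$;
- $\varepsilon>0$, and $g\le2^k\varepsilon$ for a known integer $k=O(\ell)$.

A nonempty set $C$ is *cohesive* if
$$g(C)\le\varepsilon w(C)\qquad\text{and}\qquad g(C)\le g(T)+\varepsilon w(C\setminus T)\quad\text{for all }\emptyset\ne T\subseteq C .$$
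This property depends only on the subsets of $C$.

**Proposition 5.** Let $K=900L^{12}$. There is a randomized algorithm with work $\tilde O(W^2\ell)$ and the following guarantee. Let $\mathcal C$ be any family of disjoint cohesive sets, fixed in advance but unknown to the algorithm. With high probability, the algorithm returns a family $\mathcal F$ such that
$$\bigcup\mathcal C\subseteq\bigcup\mathcal F\qquad\text{and}\qquad g[\mathcal F]\le K\varepsilon W .$$

We treat each power of two $s$ with $1\le s\le W$ separately. The *targets* are the sets $C\in\mathcal C$ with $s\le w(C)<2s$.

Draw $\lceil LW/s\rceil$ elements independently, with probabilities proportional to $w$. The distinct elements drawn are the *seeds*. Their number $m$ satisfies $ms\le2LW$. A given target contains no seed with probability at most $e^{-L}$.

The algorithm passes through the *scales* $\mu=2^k\varepsilon,2^{k-1}\varepsilon,\dots,\varepsilon$. At scale $\mu$, put
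$$G=g/\mu+w,\qquad \rho=G^\uparrow ,$$
and let $\operatorname{cl}(X)$ be the least minimizer of $G$ on $[X,U]$. Note that $G(S)\ge w(S)\ge|S|$.

For a target $C$ and a set $X$ meeting it,
$$G(C)\le 2w(C)<4s,\qquad G(X\cup C)\le G(X)+2w(C\setminus X). \tag{4}$$
The second inequality follows from submodularity and cohesiveness with $T=X\cap C$.

We use the parameters
$$D=24LW,\qquad Q=2L^4,\qquad \Lambda=300L^{10}W .$$

A *guide* is a forest of rooted trees of height at most $L$. Its leaves are distinct seeds, and every internal node has two children. Let $R_v$ be the set of leaves below the node $v$. The *cost* of the guide is $\sum_v\rho(R_v)$, summed over all nodes, including the leaves. A guide is *good* if its cost is at most $2L\Lambda$ and it has at most $2\Lambda/W$ trees.

At the first scale $G\le 2w$. A balanced tree on all the seeds then has cost at most $2(L+1)W$, so it is good.

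### 3.1 A good guide makes many minimizations cheap

For $\beta>0$, let $Z_\beta(Y,I)$ be the least minimizer on $[Y,U]$ of
$$S\longmapsto G(S)+w(S)-\beta|S\cap I| .$$
By Lemma 4, it is monotone in both $Y$ and $I$.

If $Y=\operatorname{cl}(X)$, then $G(S)\ge G(Y)$ for every $S\supseteq Y$. Comparing the minimizer with $Y$ gives
$$w\big(Z_\beta(Y,I)\setminus Y\big)\le\beta|I|. \tag{5}$$

**Lemma 6.** Suppose we have a good guide and, for each leaf $a$, a set $X_a\ni a$, with $\sum_a\rho(X_a)\le 3L\Lambda$. Let $1\le\beta\le8s$, and let $J\subseteq U$ satisfy $\beta|J|\le D$. Then all the sets
$$\operatorname{cl}(X_a)\quad\text{and}\quad Z_\beta(\operatorname{cl}(X_a),\{j\})\qquad(a\text{ a leaf},\ j\in J)$$
can be computed with total work $\tilde O(W^2)$.

*Proof.* For each node $v$, put
$$Y_v=\operatorname{cl}\Big(\bigcup_{a\in R_v}X_a\Big),\qquad z_v=\max\{\beta,w(Y_v)\}.$$
Each $X_a$ with $a\in R_v$ meets $R_v$. Applying (3) to $\rho$ gives
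$$w(Y_v)\le G(Y_v)\le\rho(R_v)+\sum_{a\in R_v}\rho(X_a).$$
There are at most $2m$ nodes, and each leaf belongs to at most $L+1$ of the sets $R_v$. Hence
$$\sum_v z_v\le 2m\beta+2L\Lambda+3L(L+1)\Lambda=\tilde O(W). \tag{6}$$

By Lemma 4, $Y_u\subseteq Y_v$ when $u$ is a child of $v$. Compute these sets from the top down, each inside the set of its parent. The work is $O(W^2)$ for each tree root, plus $O(\sum_vz_v^2)$. This is $\tilde O(W^2)$.

Now assume $J\neq\emptyset$. Pad $J$ with dummy labels until its size is a power of two, and halve it recursively into *batches*. The *value* of a batch is $\beta$ times its size. The whole padded set has value $b^*\le2D$.

Let $b_v$ be the largest batch value not exceeding $z_v$. These numbers are nonincreasing down each tree. Either $b_v=b^*$ or $b_v>z_v/2$. So there are at most $1+4D/z_v$ batches of value $b_v$.

At each tree root $v$, compute $Z_\beta(Y_v,J)$ directly. Then proceed downward using two operations.

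*Splitting at $v$.* Suppose $Z_\beta(Y_v,I)$ is known for every batch $I$ of value $b$. Compute the minimizers for the two halves of $I$ on the interval $[Y_v,Z_\beta(Y_v,I)]$. This is valid by monotonicity. By (5), the work for all these batches is
$$O\big((b^*/b)\,b^2\big)=O(Db).$$
Repeat until the value is $b_v$, or until it is $\beta$ if $v$ is a leaf. The costs form a geometric series. Their sum is $O(D^2)$ at a tree root and $O(Dz_{\mathrm{parent}(v)})$ elsewhere.

*Descending from an internal node $v$.* For each child $u$ and each batch $I$ of value $b_v$, compute $Z_\beta(Y_u,I)$ inside $Z_\beta(Y_v,I)$. By (5), the latter set has at most $2z_v$ elements. The work is
$$O\big((1+D/z_v)z_v^2\big)=O(z_v^2+Dz_v).$$

If the guide has $\tau$ trees, the total work is
$$O\Big(\tau D^2+D\sum_vz_v+\big(\sum_vz_v\big)^2\Big).$$
Since $\tau=\tilde O(1)$, this is $\tilde O(W^2)$ by (6). ∎

### 3.2 Growing a set until it absorbs a target

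Put $F=G+w$. The *price* of an element $j$ given a nonempty set $Y$ is
$$\kappa_j(Y)=F^\uparrow(Y\cup\{j\})-F^\uparrow(Y).$$
Prices are nonnegative, and they do not increase as $Y$ grows.

Let $Y=\operatorname{cl}(X)$, so that $F^\uparrow(Y)=F(Y)$. Call $j$ *cheap* if $\kappa_j(Y)<\beta$. If $j$ is cheap, then $Z=Z_\beta(Y,\{j\})$ contains $j$ and satisfies $G(Z)\le G(Y)+\beta$. Otherwise $Z=Y$ and $j\notin Z$. So $Z$ tells us whether $j$ is cheap.

For cheap $j$ and any $A\supseteq Y$, we have $G(A\cap Z)\ge G(Y)$. Therefore
$$G(A\cup Z)\le G(A)+G(Z)-G(A\cap Z)\le G(A)+\beta. \tag{7}$$

A *round with threshold $\beta$* updates a set $X$ as follows.

1. Form $J$ by including each $j\in U$ independently with probability $p_j=\min\{1,12Lw_j/\beta\}$.
2. Put $Y=\operatorname{cl}(X)$.
3. Replace $X$ by the union of $Y$ and the sets $Z_\beta(Y,\{j\})$ for all cheap $j\in J$.

A *sweep* consists of rounds with thresholds $8s,4s,\dots,1$. It has at most $L$ rounds. A *stage* consists of $2L$ sweeps.

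In each round $\mathbb E|J|\le 12LW/\beta$, and $12LW/\beta\ge3L/2$. By the Chernoff bound, $\beta|J|\le D$ except with probability at most $e^{-L/2}$.

**Lemma 7.** If a target $C$ meets $X$, then after one stage $C\subseteq X$, except with probability at most $2^{-L}$.

*Proof.* Consider one sweep, and let $t=w(C\setminus X)$ at its start. Let $Y_\beta$ be the set $Y$ in the round with threshold $\beta$. By (4),
$$F^\uparrow(Y_\beta\cup C)-F^\uparrow(Y_\beta)\le F(Y_\beta\cup C)-F(Y_\beta)\le3t. \tag{8}$$

Let $A_\beta$ consist of the elements of $C$ that are cheap in this round and in all earlier rounds of the sweep, whether or not they were sampled. Since $3t<8s$, we have $A_{8s}=C$. In the last round every $p_j$ equals $1$, so all of $A_1$ is absorbed.

Fix $\beta>1$ and condition on the history before round $\beta$. This determines $A_\beta$ and $Y_\beta$. Put $I=J\cap A_\beta$, so that $Y_{\beta/2}\supseteq Y_\beta\cup I$.

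Order $A_\beta$ arbitrarily, and let $I_{<j}$ be the part of $I$ preceding $j$. The event $j\in I$ is independent of $I_{<j}$. Hence
$$
\begin{aligned}
\mathbb E\sum_{j\in A_\beta}p_j\,\kappa_j(Y_{\beta/2})
&\le\mathbb E\sum_{j\in A_\beta}p_j\,\kappa_j(Y_\beta\cup I_{<j})
=\mathbb E\sum_{j\in I}\kappa_j(Y_\beta\cup I_{<j})\\
&=\mathbb E\big[F^\uparrow(Y_\beta\cup I)-F^\uparrow(Y_\beta)\big]\le3t ,
\end{aligned}
$$
where the last step uses (8).

An element $j\in A_\beta\setminus A_{\beta/2}$ has $\kappa_j(Y_{\beta/2})\ge\beta/2$. It also has $p_j<1$, since otherwise it would have been absorbed. It therefore contributes at least $6Lw_j$ to the first sum. Thus
$$\mathbb E\,w(A_\beta\setminus A_{\beta/2})\le \frac{t}{2L}.$$

Summing over the rounds, the expected value of $w(C\setminus X)$ after the sweep is at most $t/2$. After $2L$ sweeps it is at most $2s\cdot4^{-L}\le2^{-L}$. Weights are positive integers, so Markov's inequality completes the proof. ∎

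### 3.3 One scale: building the next guide

Suppose we have a good guide at scale $\mu$. We keep it fixed during this scale and use it only through Lemma 6. Meanwhile we build new trees.

A *group* consists of a binary tree on some seeds and a set $X$ containing those seeds. Different groups have disjoint sets of leaves, but their sets $X$ may overlap.

**Initialization.** Compute $\operatorname{cl}(\{a\})$ for each leaf $a$ of the guide. Discard $a$ if $\rho(\{a\})>4s$. By (4), no seed lying in a target is discarded. Each remaining leaf $a$ forms a group, with a one-node tree and the set $\operatorname{cl}(\{a\})$. All groups start *unfinished*.

**Levels.** While there are unfinished groups, let $p$ be their number and perform the following *level*.

1. Run $L^2$ stages on the sets of all unfinished groups. In each round, all groups use *the same sample* $J$. There are at most $Q$ rounds.
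2. Impose a cap during these stages. In a round with threshold $\beta$, put $q=\lceil 2QD/(p\beta)\rceil$. A group with at least $q$ cheap elements in $J$ adds the sets $Z_\beta(Y,\{j\})$ for exactly $q$ of them. It then becomes *full* and skips the remaining rounds of this level.
3. At the end, declare every group that is not full *finished*.
4. Among the full groups, choose a maximal matching of pairs whose sets intersect. Merge each pair by uniting the two sets and joining the two trees under a new root. The merged groups and the unmatched full groups enter the next level, where they are no longer marked full.

**Number of levels.** The unmatched full groups have pairwise disjoint sets. Each one that became full in a given round contains $q$ elements of that round's sample. So at most $|J|/q\le p/(2Q)$ of them became full in that round, and there are at most $p/2$ of them in all. The next level therefore has at most $3p/4$ groups. All groups are finished within $L$ levels.

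**Total cost.** Consider $\sum G(X)$ over all groups, finished or not. Initially it is at most $4sm\le8LW$. Applying $\operatorname{cl}$ does not increase it, and by (3) neither does merging. By (7), a round increases it by at most
$$p\beta q\le2QD+8sm\le 2QD+16LW .$$
Thus at all times
$$\sum G(X)\le 8LW+LQ(2QD+16LW)\le\Lambda. \tag{9}$$
This bound does not depend on the cost of the old guide, so costs do not accumulate across scales.

**Work.** Initialization is one use of Lemma 6. For a round, choose one leaf $a$ of each participating group and let $X_a$ be that group's set. For every other leaf of the guide, put $X_a=\{a\}$. By (9) and goodness,
$$\sum_a\rho(X_a)\le\Lambda+2L\Lambda\le 3L\Lambda .$$
So one use of Lemma 6 carries out the round for all groups. The whole scale takes work $\tilde O(W^2)$.

**The next guide.** A finished group is *large* if $w(X)>W/2$, and *small* otherwise. The trees of the large groups form the next guide.

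These trees have height at most $L$, and by (9) there are at most $2\Lambda/W$ of them. Their nodes arise in at most $L$ generations: the initialization, and the levels other than the last. When a node $v$ is created, its group's set contains $R_v$. By (9), each generation contributes at most $\Lambda$ to the cost.

The cost at scale $\mu$ is therefore at most $L\Lambda$. Halving $\mu$ at most doubles $G$, so the new guide is good at scale $\mu/2$.

**Chains.** For each finished group, record its sets at the stage boundaries of its last level:
$$N_0\subseteq N_1\subseteq\dots\subseteq N_{L^2}.$$
The group's leaves lie in $N_0$. Until a group becomes full, its set follows the uncapped process of Lemma 7. So for a given group, stage and target, the probability that the group starts the stage meeting the target, does not become full, and fails to absorb it is at most $2^{-L}$. We may therefore assume that in every recorded chain,
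$$\text{each target meeting }N_i\text{ is contained in }N_{i+1}\qquad(0\le i<L^2). \tag{10}$$

### 3.4 Proof of Proposition 5

At the last scale, $\mu=\varepsilon$, output the sets of the large groups. By (9), their total $g$-value is at most $\varepsilon\Lambda$.

The small groups, from all scales, are handled recursively. Start with $E=\emptyset$ and process their chains in any order. Skip a chain if $N_0\subseteq E$. Otherwise choose $i<L^2$ with
$$w(N_{i+1}\setminus E)\le(1+1/L)\,w(N_i\setminus E).$$
Such an $i$ exists because $(1+1/L)^{L^2}\ge2^L>W$. Create a subproblem with ground set $N_{i+1}\setminus E$, and then replace $E$ by $E\cup N_i$.

Solve each subproblem from the beginning, with the same $s$, fresh seeds, and its own total weight in place of $W$. Its targets are the current targets contained in its ground set. Omit subproblems of weight less than $s$. Output all sets returned by the recursive calls.

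*Coverage.* A target $C$ contains a seed $a$, which is never discarded at an initialization. If $a$ belongs to a large group at the last scale, then (10) shows that this group's set contains $C$.

Otherwise $a$ belongs to a small group at some scale, so $a$ lies in the final set $E$. Consider the first update $E\leftarrow E\cup N_i$ after which $E$ meets $C$. Before this update, $C$ is disjoint from $E$ and meets $N_i$. By (10), $C\subseteq N_{i+1}\setminus E$. So $C$ is a target of that subproblem, and it is covered by induction.

*Cost and work.* Each subproblem has weight at most $W/2$. The selected sets $N_i\setminus E$ are disjoint, so the subproblems have total weight at most $(1+1/L)W$.

The recursion thus has at most $L$ depths, each of total weight at most $(1+1/L)^LW\le3W$. The weights $W'$ of all instances satisfy
$$\sum W'\le3LW,\qquad \sum W'^2\le3LW^2 .$$
An instance takes work $\tilde O(W'^2\ell)$ and outputs total $g$-value at most $300L^{10}\varepsilon W'$. Summing over all instances and the at most $L$ values of $s$ proves the proposition. ∎

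## 4. Computing an optimal partition

Let $f$ be intersecting submodular on $U$. Its *Dilworth truncation* $\hat f(S)$ is the minimum of $f[\mathcal P]$ over partitions $\mathcal P$ of $S$, with $\hat f(\emptyset)=0$.

Call a nonempty set $C$ *strong* if $f(C)<f[\mathcal Q]$ for every partition $\mathcal Q$ of $C$ with at least two parts. A strong set lies within one part of every optimal partition of $U$. Indeed, suppose the parts meeting $C$ are $B_1,\dots,B_t$, with $t\ge2$. Repeated use of submodularity gives
$$f(C)+\sum_if(B_i)\ge f\Big(\bigcup_iB_i\Big)+\sum_if(C\cap B_i)>f\Big(\bigcup_iB_i\Big)+f(C),$$
so merging these parts would improve the partition.

Conversely, every part of an optimal partition with the largest number of parts is strong. That partition is therefore unique. It consists of the maximal strong sets and refines every optimal partition. We denote it by $\Pi(f)$.

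**Proposition 8.** Let $f$ be integer-valued and intersecting submodular on a set $U$ of size $\nu\le n$, with $|f|\le M'=(nM)^{O(1)}$. Then $\Pi(f)$ can be computed, with high probability, with work $\tilde O(\nu^2\ell^2)$.

*Proof.* It suffices to find some optimal partition, because $\Pi(f)$ is the only optimal partition for $(n+1)f-1$.

We maintain a vector $x$ such that $g=f-x$ is nonnegative on nonempty sets. Initially $x_j=-M'$ for all $j$. The vector only increases, so always $g\le(\nu+1)M'$. The *gap* is $\hat f(U)-x(U)$. It equals the minimum of $g[\mathcal P]$ over partitions of $U$, and so is nonnegative.

**One step.** Given $\varepsilon>0$ and a nonempty set $A\subseteq U$, put
$$w_j=\begin{cases}\lceil \nu/|A|\rceil&j\in A,\\ 1&j\notin A,\end{cases}\qquad\quad d_j=\begin{cases}\varepsilon w_j&j\in A,\\0&j\notin A.\end{cases}$$
Then $w(U)\le2\nu$. Apply Proposition 5 to obtain $\mathcal F$ with $g[\mathcal F]\le2K\nu\varepsilon$, and put $A'=A\setminus\bigcup\mathcal F$.

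*Claim.* With high probability, increasing $x_j$ by $d_j$ for all $j\in A'$ keeps $g$ nonnegative.

To prove this, put $h=g-d$. Let $\mathcal C$ minimize $h[\mathcal C]$ over all families of disjoint nonempty sets, the empty family included. This family is fixed before the step's random choices.

Deleting $C\in\mathcal C$, or replacing it by a nonempty subset $T$, cannot improve the family. So $h(C)\le0$ and $h(C)\le h(T)$. Since $d\le\varepsilon w$, every $C\in\mathcal C$ is cohesive. Hence, with high probability, $A'$ is disjoint from $\bigcup\mathcal C$.

Take any nonempty $S$. Let $C_1,\dots,C_t$ be the members of $\mathcal C$ meeting it, where possibly $t=0$. Put $S'=S\cup C_1\cup\dots\cup C_t$. Submodularity gives
$$h(S)+\sum_ih(C_i)\ge h(S')+\sum_ih(S\cap C_i).$$
Replacing $C_1,\dots,C_t$ by $S'$ cannot improve $\mathcal C$, so $h(S')\ge\sum_ih(C_i)$. As $g\geq0$, it follows that
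$$h(S)\ge\sum_ih(S\cap C_i)\ge-d\big(S\cap\textstyle\bigcup\mathcal C\big).$$
Thus $g(S)\ge d(S\setminus\bigcup\mathcal C)\ge d(S\cap A')$, which proves the claim.

**Phases.** Run phases with $\varepsilon=M',M'/2,M'/4,\dots$. We maintain that the gap is at most $4KL\nu\varepsilon$ when a phase starts. This holds initially, since the gap is at most $g(U)\le2\nu M'$.

A phase starts with $A=U$ and an empty family $\mathcal G$. It repeatedly performs a step and then acts as follows.

- If $|A'|\ge|A|/2$, increase $x$ as in the claim. Reset $A=U$ and $\mathcal G=\emptyset$.
- Otherwise add $\mathcal F$ to $\mathcal G$ and replace $A$ by $A'$. End the phase if $A$ is now empty.

Each increase reduces the gap by at least $\nu\varepsilon/2$, so there are at most $8KL$ increases. The second case more than halves $|A|$, so it occurs at most $L$ times in a row. A phase thus has $\tilde O(1)$ steps.

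When the phase ends, $\mathcal G$ covers $U$ and $g[\mathcal G]\le2KL\nu\varepsilon$. Merge intersecting members of $\mathcal G$ until a partition $\mathcal P$ remains. By (3),
$$f[\mathcal P]-x(U)=g[\mathcal P]\le2KL\nu\varepsilon .$$
This establishes the invariant for the next phase.

Stop after the first phase with $2KL\nu\varepsilon<1$. Then $f[\mathcal P]<\hat f(U)+1$, so $\mathcal P$ is optimal by integrality.

There are $O(\ell)$ phases, and in each of them $g\le2^{O(\ell)}\varepsilon$. The total work is $\tilde O(\nu^2\ell^2)$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

We first show that a monotone sequence of optimal partitions costs little more than a single one.

**Lemma 9.** For $t=1,\dots,T$, let $f_t$ satisfy the hypotheses of Proposition 8 on a set $V_t\subseteq V$. Let $\Pi_t$ consist of $\Pi(f_t)$ and the singletons of $V\setminus V_t$. Suppose that each $\Pi_t$ refines $\Pi_{t+1}$ and that $\log T=O(\ell)$. Then the distinct partitions $\Pi_t$, and the indices at which they change, can be found with high probability with work $\tilde O(n^2\ell^2\log(2T))$.

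*Proof.* Let $\Pi_0$ be the partition into singletons and let $\Pi_{T+1}=\{V\}$. Bisect the index range recursively, starting from $[0,T+1]$. Stop on an interval $[a,b]$ if $b=a+1$ or $\Pi_a=\Pi_b$.

Otherwise let $t=\lfloor (a+b)/2\rfloor$. The partition $\Pi_t$ lies between $\Pi_a$ and $\Pi_b$. We may therefore compute it separately on $B\cap V_t$ for each $B\in\Pi_b$, with each part of $\Pi_a$ fused into one element. Restriction and fusion preserve intersecting submodularity, so Proposition 8 applies.

Only instances with $\nu_B\ge2$ fused elements need solving. They satisfy
$$\sum_B(\nu_B-1)\le|\Pi_a|-|\Pi_b|.$$
Over all intervals at one depth of the recursion, the right sides sum to at most $n-1$. So the squared instance sizes at that depth sum to at most $4n^2$. There are $O(\log(2T))$ depths. ∎

### Proof of Theorem 1

**The principal sequence.** A set $C$ with $|C|\ge2$ is strong for $H-\lambda$ exactly when
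$$\lambda<\lambda_C:=\min_{\mathcal Q}\frac{H[\mathcal Q]-H(C)}{|\mathcal Q|-1},$$
where $\mathcal Q$ ranges over partitions of $C$ with at least two parts. So $\Pi(H-\lambda)$ becomes coarser as $\lambda$ decreases, and it can change only at the numbers $\lambda_C$.

These numbers lie in $[0,3M]$ and have denominators less than $n$. Distinct ones differ by more than $n^{-2}$. Hence every partition in the sequence occurs at a point of the grid $n^{-2}\mathbb Z\cap[-1,3M]$.

Apply Lemma 9 to the functions $n^2(H-\lambda)$, with $\lambda$ decreasing along this grid. The work is $\tilde O(n^2\ell^3)$. By continuity of the optimal value, consecutive partitions $\mathcal P,\mathcal Q$ tie at their breakpoint. That breakpoint is therefore
$$\frac{H[\mathcal Q]-H[\mathcal P]}{|\mathcal Q|-|\mathcal P|}.$$

The smallest breakpoint is $\lambda_V$, and the right side of (2) equals $H(V)-\lambda_V$. The optimal partitions at $\lambda_V$ are $\{V\}$ and the maximizers in (2). Thus $\mathcal P^*=\Pi(H-\lambda_V)$.

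**The rate vectors.** We use two standard facts [18, Theorems 2.5 and 2.6, and Section 3.2].

- If $f$ is intersecting submodular, then $\hat f$ is submodular. The systems $r(S)\le f(S)$ and $r(S)\le\hat f(S)$, over nonempty $S$, have the same solutions.
- Order $V$ as $v_1,\dots,v_n$ and let $V_t=\{v_1,\dots,v_t\}$. The greedy vector $r_{v_t}=\hat f(V_t)-\hat f(V_{t-1})$ is a solution with $r(V)=\hat f(V)$. Among all such solutions, it minimizes every linear cost whose coefficients are nondecreasing in this order.

For a number $\alpha$, put $f(S)=\alpha-H(V)+H(S)$ on nonempty sets. A vector with $r(V)=\alpha$ satisfies (1) exactly when $r(S)\le f(S)$ for all nonempty $S$. Such a vector exists exactly when $\hat f(V)=f(V)=\alpha$, that is, when $\alpha\ge H(V)-\lambda_V$. This also verifies (2) without assuming that $H$ is monotone.

Take $\alpha=R_{\rm CO}$ or $\alpha=\lceil R_{\rm CO}\rceil$, and order the users by nondecreasing cost. In the first case $(|\mathcal P^*|-1)f$ is integer-valued. In the second case $f$ itself is.

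Let $f_t$ be the restriction of this integer-valued function to $V_t$. A strong set remains strong when the ground set grows, so Lemma 9 applies. It gives optimal partitions of all the prefixes $V_t$, with work $\tilde O(n^2\ell^2)$.

A further $O(n^2)$ evaluations give every $\hat f(V_t)$, and hence the greedy vector. This vector is optimal and has the stated integrality and cost properties.

The total work is $\tilde O(n^2\ell^3)$. Section 2 converts this into the stated query and time bounds. ∎

### Proof of Corollary 3

(a) Put $\delta=\eta/(2n^2)$ and
$$H'(S)=\lceil H(S)/\delta\rceil+|S|(n-|S|).$$
For incomparable $A$ and $B$, the second term satisfies the submodular inequality with slack $2|A\setminus B||B\setminus A|\ge2$. Rounding loses less than $2$. So $H'$ is submodular. It is integer-valued and bounded by $O(n^2+H(V)/\delta)$.

Let $h(X)$ and $h'(X)$ be the right sides of (1) for $H$ and $H'$. Then
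$$h(X)-\delta n|X|\le\delta h'(X)\le h(X)+\delta|X| .$$
Use Theorem 1 to find an optimal vector $r'$ for $H'$. By the left inequality, $r=\delta r'+\delta n\mathbf 1$ satisfies (1).

If $r^*$ is optimal for $H$, the right inequality shows that $r^*/\delta+\mathbf 1$ is feasible for $H'$. Therefore
$$r(V)\le R_{\rm CO}+\delta n+\delta n^2\le R_{\rm CO}+\eta .$$

(b) Let $h$ be the given function and let $\theta$ be an integer. Put $f(S)=h(S)-\theta$ for $|S|\ge2$, and $f(\{j\})=\min\{0,h(\{j\})-\theta\}$. Lowering singleton values preserves intersecting submodularity.

If a nonempty $S$ has $h(S)<\theta$, then $S$ and the remaining singletons form a partition of negative $f$-value. Conversely, any part with negative $f$-value is such a set. Binary search on $\theta$, using Proposition 8 $O(\ell)$ times, finds a minimizer. ∎

## 6. Proof of Theorem 2

Let $\xi,\zeta$ be independent and uniform in a finite field with at least $n$ elements. Measure entropy in field symbols. User $i$ observes $\xi+c_i\zeta$.

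In the *base instance* the coefficients $c_i$ are distinct, so $H(S)=\min\{|S|,2\}$. In *instance $\{i,j\}$* we have $c_i=c_j$ and no other coincidence. Its entropy function differs from that of the base instance only on the set $\{i,j\}$, where it equals $1$.

In (2), a part contributes $1$ to the numerator if its entropy is $1$, and contributes $0$ otherwise. A partition with a part of entropy $2$ therefore has value at most $1$. It follows that
$$R_{\rm CO}=\frac n{n-1}\ \text{ in the base instance},\qquad R_{\rm CO}=\frac{n-1}{n-2}\ \text{ in instance }\{i,j\}.$$

Run an algorithm on both instances with the same random bits. The two runs agree until the set $\{i,j\}$ is queried. Each run is correct with probability at least $2/3$, and the correct answers differ. So the run on the base instance queries $\{i,j\}$ with probability at least $1/3$. Summing over all pairs, its expected number of queries is at least $\frac13\binom n2$.

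For the integral problem, take $n^2$ independent copies of each source. The two values of $R_{\rm CO}$ then differ by $n^2/((n-1)(n-2))>1$. Their ceilings differ, and the same argument applies. ∎
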